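# Berline–Vergne localization for proper moment maps: arbitrary Lie groups and sharp hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libine proved the Berline–Vergne formula, at strongly regular elements, for compact groups acting on subanalytic symplectic manifolds with proper moment map and "no zeroes at infinity". We replace subanalyticity and the condition at infinity by finiteness of the Betti numbers. We allow any connected Lie group, provided the Fourier transform in question is defined. We obtain a localization formula at every interior point of the set of elliptic elements, including points whose fixed set is non-compact. For compact groups and symplectic forms, we show that the hypothesis on Betti numbers is necessary and that our domain of smoothness is the largest possible.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected Lie group acting on an oriented manifold $M$. For $X\in\mathfrak g$, let $\iota_X$ be contraction with the generator of $t\mapsto\exp(tX)$, let $M^X$ be the zero set of this vector field, and put $d_X=d+\iota_X$. Equivariant forms are complex valued and polynomial in $X$. Put $R_G=\mathbb C[\mathfrak g]^G$.

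We call $M$ a *Hamiltonian $G$-space* if it carries a real closed invariant two-form $\omega$ and a **proper** equivariant map $\mu:M\to\mathfrak g^*$ with $d\mu(X)=-\iota_X\omega$. The form $\omega$ may be degenerate, and the action need not be proper. Put $\tilde\omega=\omega+\mu$.

Let $\alpha(X)=\sum_JX^J\alpha_J$ be an equivariant form and let $s>0$. For $f\in C_c^\infty(\mathfrak g^*)$ write $f_J=(-i\partial)^Jf$. The twisted Duistermaat–Heckman distribution is
$$\langle D_s(\alpha),f\rangle=\sum_J\int_M f_J(s\mu)\,\alpha_J\,e^{is\omega}.\tag{1}$$
For a Schwartz density $\phi$ on $\mathfrak g$ and a tempered distribution $u$ on $\mathfrak g^*$, put $\hat\phi(\xi)=\int e^{i\xi(X)}\phi(X)$ and $\langle\hat u,\phi\rangle=\langle u,\hat\phi\rangle$. If $D_s(\alpha)$ is tempered, we define the generalized function
$$I_s(\alpha)=\int_M\alpha\,e^{is\tilde\omega}:=\widehat{D_s(\alpha)}.$$
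We omit the subscript when $s=1$. Clearly $I_s(p\alpha)=pI_s(\alpha)$ for $p\in R_G$. If $\alpha$ is homogeneous for the equivariant degree, counting degrees in (1) gives
$$\langle D_s(\alpha),f\rangle=s^{(\dim M-\deg\alpha)/2}\langle D(\alpha),f(s\,\cdot)\rangle.\tag{2}$$
In that case temperedness does not depend on $s$.

Suppose the data are subanalytic in the sense of [L1]. Then $H^*(M;\mathbb R)$ is finite-dimensional, by triangulation. Moreover the integrals of $|\alpha_Je^{is\omega}|$ over $\{|\mu|\le R\}$ grow polynomially in $R$. This is the estimate behind [L1, Proposition 8], and it does not involve the group. So (1) converges absolutely for Schwartz $f$, and $I_s(\alpha)$ is Libine's $\int_M^{distrib}\alpha\wedge e^{is\tilde\omega}$.

### 1.2. Previous results

For compact $M$ and $G$, the fixed point formula is due to Duistermaat–Heckman, Berline–Vergne and Atiyah–Bott; see [AB, BGV]. For non-compact $M$, the strongest results I know are the following.

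* **Libine** [L1, Theorems 10 and 13] assumes that $G$ is compact, that $\omega$ is symplectic, that all data are subanalytic, and that the action satisfies a metric condition called "no zeroes at infinity". He proves the fixed point formula for $I_s(\alpha)$ and for $\lim_{s\to0^+}I_s(\alpha)$ on a set $\mathfrak g'$ of regular elements $X$ for which $M^X$ is the fixed set of a maximal torus. On $\mathfrak g'$ this justifies the formal integral of Hausel and Proudfoot [HP].
* **Prato and Wu** [PW] treat torus actions for which one component of $\mu$ is proper and bounded below. Later work on equivariant volumes, such as [Ma], builds on their theorem.
* **Paradan** [P], **Woodward** [W] and **Harada–Karshon** [HK] treat compact $G$ and any proper $\mu$. They prove a different formula, which localizes $D(\alpha)$ at the critical set of $|\mu|^2$.
* **For non-compact reductive groups**, fixed point formulas are known for special spaces: closed coadjoint orbits [R, BV, DV], and conic Lagrangian cycles in cotangent bundles of complex projective manifolds [L2].

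### 1.3. New results

Let $G_X^0$ be the identity component of the centralizer of $X$, and set
$$\mathfrak g_e=\{X: G_X^0\text{ is compact}\},\qquad \mathfrak g_M=\{X\in\mathfrak g_e: M^X\text{ is compact}\}.$$
If $G$ is compact then $\mathfrak g_e=\mathfrak g$. In general $\mathfrak g_e$ is the interior of the set of *elliptic* elements, those that generate a relatively compact subgroup (see §4).

For $X\in\mathfrak g_e$, the normal bundle $N$ of $M^X$ is oriented by the action of $X$, and this orients $M^X$. We normalize the equivariant Euler form $e(N)$ as the restriction of a Thom form, so that no constants appear.

**Theorem A (localization).** *Let $G$ be any connected Lie group and $M$ a Hamiltonian $G$-space with $\dim H^*(M;\mathbb R)<\infty$. Let $\alpha$ be a homogeneous closed equivariant form with $D(\alpha)$ tempered. (This is automatic if $G$ is compact or the data are subanalytic.)*

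1. *Let $X_0\in\mathfrak g_e$, $L=G^0_{X_0}$ and $F=M^{X_0}$, where $F$ need not be compact. There are $P\in R_L$ and $\sigma\in H_L(F)$, independent of $\alpha$ and $s$, with $P(X_0)\ne0$ and $e(N)\sigma=P$, such that near $X_0$*
$$I_s(\alpha)\big|_{\mathfrak l}=\frac1P\int_F\sigma\,\alpha\,e^{is\tilde\omega}.\tag{3}$$
*Both sides are well-defined generalized functions, and (3) determines $I_s(\alpha)$ near $X_0$ in $\mathfrak g$.*

2. *The set $\mathfrak g_M$ is open and dense in $\mathfrak g_e$. On it $I_s(\alpha)$ is real analytic, and*
$$I_s(\alpha)(X)=\int_{M^X}\frac{\alpha(X)\,e^{is\tilde\omega(X)}}{e(N)(X)}.\tag{4}$$

3. *The limit $I_0(\alpha)=\lim_{s\to0^+}I_s(\alpha)$ exists as a generalized function on all of $\mathfrak g_e$. On $\mathfrak g_M$ it is given by (4) with $s=0$.*

The right side of (3) gives a meaning to $\int_F\alpha e^{is\tilde\omega}/e(N)$ for non-compact $F$. The proof also shows that, for compact $G$, the fixed set of a maximal torus is automatically compact. Hence $\mathfrak g'\subset\mathfrak g_M$, and parts 2 and 3 contain both theorems of [L1].

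**Theorem B (the integral on the whole Lie algebra).** *Let $G$ be compact, $\dim H^*(M;\mathbb R)<\infty$, and $\alpha$ closed. Then $D_s(\alpha)$ is tempered, and $I_s(\alpha)$ converges in $\mathcal S'(\mathfrak g)$ as $s\to0^+$. For each compactly supported test density $\phi$, the function $s\mapsto\langle I_s(\alpha),\phi\rangle$ extends to an entire function of exponential type. The limit is an $R_G$-linear map*
$$I_0:H_G(M)\to\mathcal S'(\mathfrak g)^G.$$
*If $\alpha$ is homogeneous, $I_0(\alpha)$ is homogeneous of degree $(\deg\alpha-\dim M)/2$.*

So the Hausel–Proudfoot rational function has a canonical extension across its poles. The extension carries more information. For $M=T^*G$ the rational function is zero, while $I_0(1)$ is a nonzero multiple of $\delta_0$.

**Theorem C (sharpness).** *Let $G$ be compact and $\omega$ symplectic.*

1. *$D(\alpha)$ is tempered for every closed $\alpha$ if and only if $\dim H^*(M;\mathbb R)<\infty$.*
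2. *In that case*
$$\bigcup_{\alpha\text{ closed}}\operatorname{sing\,supp}I(\alpha)=\{X\in\mathfrak g:M^X\text{ is not compact}\}.$$

The non-compact case of Theorem A does not follow by restricting the action to a maximal compact subgroup $K$. For example, let $G=PSL_2(\mathbb R)$ and let $\Gamma$ be a torsion-free cocompact lattice. Form the symplectic cut of $T^*(G/\Gamma)$ that removes the preimage of the convex region bounded by an elliptic coadjoint orbit. Theorem A applies with $\alpha=1$, and $M^X$ is the surface $K\backslash G/\Gamma$ for $0\neq X\in\mathfrak k$. The moment map of $K$ is not proper.

We make no claim at non-elliptic elements. There (4) already fails for elliptic coadjoint orbits of $SL_2(\mathbb R)$; see [V].

**Sources of the methods.** Theorem B follows quickly from Paradan's deformation, in the cobordism form of [HK] (see also [DPV]), combined with a finiteness theorem of Franz. Proposition 3 adapts an argument of Meinrenken [Me] to non-compact groups. For abelianization in the setting of compact groups, see [W, Lo]. Lemma 6 is a form of the Borel–Atiyah–Bott localization theorem. The step that replaces all estimates at infinity is Proposition 4.

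## 2. Preliminaries

For compact groups we use the equivariant de Rham theorem, Thom forms and the Gysin sequence; see [GS]. We also use three known facts.

**(F1)** If a compact connected Lie group acts on a manifold with finite-dimensional real cohomology, there are only finitely many conjugacy classes of isotropy Lie algebras (Franz [F, Theorem 1.6]).

**(F2)** The fixed set of a torus acting on such a manifold has finite-dimensional real cohomology (Borel; see [AP, Chapter 3]). In particular it has finitely many components.

**(F3)** Let $L\subset G$ be compact connected groups of equal rank. There are homogeneous $p_1,\dots,p_r\in R_L$ which form a basis of $H_L(O)$ over $H_G(O)$ for every $G$-manifold $O$. This is the Leray–Hirsch theorem, since $R_L\to H^*(G/L)$ is onto.

Formula (1) makes sense as soon as $\mu$ is proper on the support of the form.

**Lemma 1 (Stokes).** *Let $W$ be an oriented $G$-manifold, possibly with corners, with a closed equivariant two-form $\omega+\mu$. If $\mu$ is proper on the support of $\beta$, then $D^W(d_X\beta)=D^{\partial W}(\beta)$.*

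*Proof.* Let $(e_a)$ be a basis of $\mathfrak g$ and put $\mu_a=\mu(e_a)$. The form
$$\iota_{e_a}(\beta_Je^{i\omega})=(\iota_{e_a}\beta_J-i\,d\mu_a\wedge\beta_J)\,e^{i\omega}$$
has no top-degree component. Hence the integrand of $\langle D^W(d_X\beta),f\rangle$ agrees in top degree with $d\sum_Jf_J(\mu)\beta_Je^{i\omega}$. This primitive has compact support, so Stokes' theorem applies. ∎

In particular $D_s(\alpha)$ depends only on the cohomology class of $\alpha$.

## 3. Proof of Theorem B

Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Let $v$ be the vector field whose value at $x$ is generated by $\mu(x)\in\mathfrak g$.

**Lemma 2.** *The zero set of $v$ is compact.*

*Proof.* Let $T$ be a maximal torus and suppose $v(x)=0$. Moving $x$ by $G$, we may assume $b=\mu(x)\in\mathfrak t$. Then $b$ lies in the isotropy algebra $\mathfrak h=\mathfrak t_x$. The orthogonal projection of $\mu$ to $\mathfrak h$ is locally constant on $M^{\mathfrak h}$, and it equals $b$ at $x$.

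So $b$ is determined by $\mathfrak h$ and a component of $M^{\mathfrak h}$. By (F1) and (F2) there are finitely many possibilities. Thus $|\mu|$ is bounded on the zero set of $v$, and properness gives the claim. ∎

Choose a regular value $R^2$ of $|\mu|^2$ such that $v$ has no zero on $M'=\{|\mu|\ge R\}$. Put $\Sigma=\partial M'$. Using an invariant metric, define $\lambda=(v,\cdot)$ and $\nu(X)=\iota_X\lambda$. Then $(\mu,\nu)=|v|^2$. So $\nu$ has no zero on $M'$, and
$$|s\mu+t\nu|^2\ge s^2|\mu|^2+t^2|\nu|^2\qquad(s,t\ge0).\tag{5}$$

Give $M'\times[0,\infty)$ the closed equivariant two-form $s\tilde\omega+d_X(t\lambda)$. Its moment map is $s\mu+t\nu$. For $s>0$ this map is proper: by (5), a bound on it first confines the point of $M'$ to a compact set, and then bounds $t$. Lemma 1 gives, for a suitable orientation of $\Sigma\times[0,\infty)$,
$$\begin{aligned}\langle D_s(\alpha),f\rangle={}&\sum_J\int_{|\mu|\le R}f_J(s\mu)\,\alpha_Je^{is\omega}\\&+\sum_J\int_{\Sigma\times[0,\infty)}f_J(s\mu+t\nu)\,\alpha_J\,e^{i(s\omega+d(t\lambda))}.\end{aligned}\tag{6}$$

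The exponentials in (6) are polynomial in $s$ and $t$. On the compact set $\Sigma$ we have $|s\mu+t\nu|\ge ct$ for some $c>0$. So the right side of (6) is a tempered distribution for every $s\ge0$. By dominated convergence it is continuous in $s\geq 0$ for each Schwartz $f$. This proves temperedness and convergence.

Now take $f=\hat\phi$, with $\phi$ supported in $\{|X|\le a\}$, and let $s\in\mathbb C$. Then $f_J(s\mu+t\nu)$ is the value at $t\nu$ of the Fourier transform of $e^{is\mu(X)}X^J\phi$. Integration by parts shows that on $\Sigma$, for every $k$,
$$|f_J(s\mu+t\nu)|\le C_k(1+|s|)^ke^{aR|s|}(1+t)^{-k}.$$
Hence (6) is entire in $s$ and of exponential type. The $R_G$-linearity passes to the limit, and homogeneity follows from (2). ∎

## 4. Restriction to a centralizer

In this section $G$ is any connected Lie group, $\alpha$ is closed, and **no assumption is made on $H^*(M)$**.

### 4.1. Notation

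Fix $X_0\in\mathfrak g_e$ and put $L=G_{X_0}^0$. Choose an $L$-invariant splitting $\mathfrak g=\mathfrak l\oplus\mathfrak q$ and a basis $(e_a)$ adapted to it. Write $\xi=(\zeta,\eta)\in\mathfrak l^*\oplus\mathfrak q^*$ and $\mu=(\mu_{\mathfrak l},\mu_{\mathfrak q})$. The open set
$$\mathfrak l'=\{Y\in\mathfrak l:\operatorname{ad}Y\text{ is invertible on }\mathfrak q\}$$
contains $X_0$. The map $A:G\times\mathfrak l'\to\mathfrak g$, $(g,Y)\mapsto\operatorname{Ad}_gY$, is an analytic submersion.

For $Y\in\mathfrak l'$ we have $G_Y^0\subset L$. So $\mathfrak g_e$ is an open set of elliptic elements. Conversely, suppose $X$ is interior to the elliptic set. Then every small $Y$ commuting with $X$ is elliptic, since $Y=(X+Y)-X$. By Iwasawa's theorem a non-compact connected Lie group contains a closed copy of $\mathbb R$, so $G_X^0$ is compact. This justifies the description of $\mathfrak g_e$ in §1.3.

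Let $\tau$ be a compactly supported $L$-equivariant Thom form on $\mathfrak q^*$. Its restriction to the origin is a homogeneous polynomial $e_{\mathfrak q}(Y)$, a nonzero multiple of the Pfaffian of $\operatorname{ad}Y|_{\mathfrak q}$. It has no zero on $\mathfrak l'$. For $t>0$, let $\tau_t$ be the pullback of $\tau$ to $\mathfrak g^*$ under $(\zeta,\eta)\mapsto t\eta$. If $\mathfrak q=0$ we take $\tau_t=e_{\mathfrak q}=1$.

Write $D^L$ for (1) formed with the $L$-action on $M$ and the map $\mu_{\mathfrak l}$. It is defined for every form on whose support $\mu_{\mathfrak q}$ is bounded, such as $\mu^*\tau_t\wedge\alpha$.

### 4.2. A normal form

On $\mathfrak g^*$ let $\xi_X$ be the linear function $\xi\mapsto\xi(X)$, and put $\xi_a=\xi_{e_a}$. Let $\varepsilon_X$ be exterior multiplication by $d\xi_X$, and let $\iota^a$ be contraction with $\partial/\partial\xi_a$. Contraction with the linear Poisson bivector is the $G$-invariant operator
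$$\Pi=\tfrac12\sum_{a,b}\xi_{[e_a,e_b]}\,\iota^a\iota^b .$$
For the coadjoint action, $\iota_X=-\sum_b\xi_{[X,e_b]}\iota^b$. Therefore $[\Pi,\varepsilon_X]=\iota_X$ and $[\Pi,\iota_X]=0$, which give
$$\iota_X-i\varepsilon_X=-i\,e^{i\Pi}\varepsilon_Xe^{-i\Pi}.\tag{7}$$
We write $\gamma_{[0]}$ for the degree zero part of a form $\gamma$.

**Proposition 3.** *Write $\tau_t(Y)=\sum_JY^J\tau_{t,J}$. For $f\in C_c^\infty(\mathfrak l^*)$,*
$$\langle D^L(\mu^*\tau_t\wedge\alpha),f\rangle=\sum_J\big\langle D(\alpha),\,f_J(\zeta)\,(e^{-i\Pi}\tau_{t,J})_{[0]}\big\rangle.\tag{8}$$

*Proof.* By a *family* we mean a $G$-equivariant polynomial map from $\mathfrak g$ to the space of currents on $\mathfrak g^*$. Currents are functionals on compactly supported forms, so they can be composed on the right with operators on forms. Put
$$\delta_X=e^{i\xi_X}d_Xe^{-i\xi_X}=d+\iota_X-i\varepsilon_X .$$
Its square is the Lie derivative along $X$. By equivariance, $B(X)\delta_X^2=0$ for every family $B$.

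Call a family $C$ *closed* if $C(X)\delta_X=0$. Since $\alpha e^{i\tilde\omega}$ is closed and $\mu$ is proper, Stokes' theorem shows that
$$C(X)(\gamma)=\int_M\mu^*\gamma\wedge\alpha(X)\,e^{i\omega}\tag{9}$$
is a closed family.

*Step 1.* We show that every closed family has the form
$$C(X)(\gamma)=\langle u,(e^{-i\Pi}\gamma)_{[0]}\rangle+B(X)(\delta_X\gamma)\tag{10}$$
for some distribution $u$ and some family $B$. We use induction on the degree $k$ of $C$ in $X$.

Let $C_k$ be the leading homogeneous part of $C$, and put $E=C_ke^{i\Pi}$. The terms of degree $k+1$ in $C(X)\delta_X=0$, together with (7), give $E(X)\varepsilon_X=0$. If $k=0$, this says that $E$ kills all forms of positive degree. That is (10) with $B=0$.

Let $k\ge1$, and let $E_p$ be the component of $E$ acting on $p$-forms. Differentiating $E_p(X)\varepsilon_X=0$ with respect to $X^a$ gives $(\partial_aE_p)\varepsilon_X=-E_p\varepsilon_{e_a}$. Hence
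$$\sum_a(\partial_aE_p)\iota^a\varepsilon_X=\sum_a(\partial_aE_p)(X^a-\varepsilon_X\iota^a)=kE_p+E_p\sum_a\varepsilon_{e_a}\iota^a=(k+p)E_p .$$
So $E=E'\varepsilon_X$, where
$$E'=\sum_{p,a}(k+p)^{-1}(\partial_aE_p)\iota^a .$$
This expression is independent of the basis, so $E'$ is equivariant. No averaging over $G$ is needed.

The family $B=iE'e^{-i\Pi}$ has degree $k-1$, and (7) gives $C_k=B(\iota_X-i\varepsilon_X)$. So $C-B\delta_X$ is a closed family of degree less than $k$. This completes the induction.

*Step 2.* For a polynomial $w(Y)=\sum Y^Jw_J$ on $\mathfrak l$ with values in $\mathcal D'(\mathfrak l^*)$, define a distribution $[w]$ by $\langle[w],f\rangle=\sum\langle w_J,f_J\rangle$. This operation kills every polynomial of the form $f\mapsto\langle w(Y),\partial_af-iY^af\rangle$, because it replaces $Y^a$ by $-i\partial_a$.

Apply (10) to the family (9), with $X=Y\in\mathfrak l$ and $\gamma=f(\zeta)\tau_t(Y)$. Since $\tau_t$ is equivariantly closed,
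$$\delta_Y(f\tau_t(Y))=\sum_{e_a\in\mathfrak l}(\partial_af-iY^af)\,d\xi_a\wedge\tau_t(Y).$$
So the operation $[\,\cdot\,]$ kills the term containing $B$. What remains is (8) with $u$ in place of $D(\alpha)$. The same computation with $\mathfrak g$ in place of $\mathfrak l$ and $1$ in place of $\tau_t$ shows that $u=D(\alpha)$. ∎

### 4.3. Restricting the Fourier transform

Let $\Theta$ be an invariant generalized function on $\mathfrak g$. It is killed by the adjoint vector fields, so its wave front set lies in $\{(X,\xi):\xi([\mathfrak g,X])=0\}$. For $X$ in a neighbourhood of $\mathfrak l'$ we have $[\mathfrak g,X]+\mathfrak l=\mathfrak g$. Over this neighbourhood, therefore, no covector in the wave front set annihilates $\mathfrak l$. The same holds for every derivative $\Theta'$ of $\Theta$. The calculus of wave front sets [H, §8.2] gives the following.

**(R1)** The restriction $\Theta'|_{\mathfrak l'}$ exists. For a test density $\psi$ compactly supported in $\mathfrak l'$, the generalized function $Z\mapsto\int\Theta'(Y+Z)\psi(Y)$ on $\mathfrak q$ is smooth near $0$. Its value at $0$ is $\langle\Theta'|_{\mathfrak l'},\psi\rangle$.

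**(R2)** By invariance, $A^*\Theta=1\otimes\Theta|_{\mathfrak l'}$. Since $A$ is an analytic submersion, the restriction of $\Theta$ to an open set $V\subset\mathfrak l'$ determines $\Theta$ on the open set $G\cdot V$. Analyticity and weak convergence pass from $V$ to $G\cdot V$.

We also need an elementary fact about approximate identities.

**(R3)** Let $w$ be a tempered generalized function on a vector space, smooth near $0$. Let $a$ be a Schwartz function on the dual space, and define Schwartz densities $b_t$ by $\hat b_t=a(t\,\cdot)$. Then $\langle w,b_t\rangle\to w(0)a(0)$ as $t\to0^+$.

Indeed, $b_t$ is the push-forward of $b_1$ under $Z\mapsto tZ$. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. Then $(1-\chi)b_t\to0$ in the Schwartz topology, while $\langle\chi w,b_t\rangle\to w(0)\int b_1=w(0)a(0)$.

**Proposition 4.** *If $u=D(\alpha)$ is tempered, then so is $u_t=D^L(\mu^*\tau_t\wedge\alpha)$, and on $\mathfrak l'$*
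$$\lim_{t\to0^+}\hat u_t=e_{\mathfrak q}\cdot\hat u|_{\mathfrak l'} .$$

*Proof.* Write $\tau(Y)=\sum_{J,K}Y^Ja_{JK}(\eta)\,d\eta_K$ with $a_{JK}\in C_c^\infty(\mathfrak q^*)$. The functions $h_K=(e^{-i\Pi}d\eta_K)_{[0]}$ are polynomials on $\mathfrak g^*$, and $h_\emptyset=1$. By (8),
$$\langle u_t,f\rangle=\sum_{J,K}t^{|K|}\big\langle h_Ku,\;f_J(\zeta)\,a_{JK}(t\eta)\big\rangle.\tag{11}$$
So $u_t$ is tempered, and (11) holds for all Schwartz $f$.

Take $f=\hat\psi$ with $\psi$ compactly supported in $\mathfrak l'$. The $(J,K)$ pairing in (11) equals $\langle w_{JK},b_t\rangle$, where $\hat b_t=a_{JK}(t\,\cdot)$ and
$$w_{JK}(Z)=\int\widehat{h_Ku}\,(Y+Z)\,Y^J\psi(Y).$$
This generalized function on $\mathfrak q$ is tempered. It is smooth near $0$ by (R1), because $\widehat{h_Ku}$ is a derivative of the invariant generalized function $\hat u$. By (R3) the pairing tends to $w_{JK}(0)a_{JK}(0)$.

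Because of the factor $t^{|K|}$, only the terms with $K=\emptyset$ survive in the limit. Since $\sum_JY^Ja_{J\emptyset}(0)=e_{\mathfrak q}(Y)$, they add up to $\langle\hat u|_{\mathfrak l'},e_{\mathfrak q}\psi\rangle$. ∎

### 4.4. The fixed set

Let $j:F=M^{X_0}\to M$ be the inclusion. The submanifold $F$ is the fixed set of the central torus $\overline{\exp\mathbb RX_0}$ of $L$. By equivariance, $\mu(F)$ annihilates $[X_0,\mathfrak g]=\mathfrak q$. So $\mu_{\mathfrak q}=0$ on $F$, and
$$j^*\mu^*\tau_t=e_{\mathfrak q}\quad\text{for all }t>0 .$$
Also $\mu_{\mathfrak l}|_F$ is proper, so each component of $F$ is a Hamiltonian $L$-space. Write $D^F$ and $I^F$ for the corresponding objects, and $j_*:H_L(F)\to H_L(M)$ for the Gysin map.

**Lemma 5.** *Let $\beta$ be a closed $L$-equivariant form on $M$ with $\mu_{\mathfrak q}$ bounded on its support. Then $D^L(\beta\wedge j_*\sigma)=D^F(j^*\beta\wedge\sigma)$ for all $\sigma\in H_L(F)$.*

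*Proof.* By Lemma 1 the left side does not depend on the representative of $j_*\sigma$. Choose an invariant tubular neighbourhood $\pi:U\cong N\to F$ so thin that $|\mu-\mu\circ\pi|\le1$ on $U$. Let $\mathrm{Th}$ be a Thom form on $U$ whose support is proper over $F$. This support is closed in $M$, because $\mu|_F$ is proper. Represent $j_*\sigma$ by $\pi^*\sigma\wedge\mathrm{Th}$.

Let $r:U\times[0,1]\to U$ be scalar multiplication in the fibres. Give $U\times[0,1]$ the equivariant two-form $r^*\tilde\omega$, and consider the closed form $r^*\beta\wedge\pi^*\sigma\wedge\mathrm{Th}$. On its support $\mu_{\mathfrak q}\circ r$ is bounded. A bound on $\mu_{\mathfrak l}\circ r$ therefore bounds $\mu\circ\pi$, and so confines the point to a compact set.

Thus Lemma 1 applies, and the two ends of the cylinder give the same distribution. The end at $1$ gives $D^L(\beta\wedge j_*\sigma)$. The end at $0$ gives $D^F(j^*\beta\wedge\sigma)$, by integration over the fibres. ∎

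## 5. Proof of Theorem A

Keep the notation of §4, and assume now that $\dim H^*(M;\mathbb R)<\infty$.

**Lemma 6.** *There is $P\in R_L$ such that $P(X_0)\neq0$, $P$ vanishes on $\mathfrak l_x$ for every $x\notin F$, and $P=j_*\sigma$ for some $\sigma\in H_L(F)$.*

*Proof.* Let $T$ be a maximal torus of $L$, with Weyl group $W_L$. Let $x\notin F$ and $\mathfrak h=\mathfrak l_x$. Since $X_0$ is central in $\mathfrak l$, it lies in no conjugate of $\mathfrak h$.

Conjugate a Cartan subalgebra of $\mathfrak h$ into $\mathfrak t$, and choose $\ell\in\mathfrak t^*$ vanishing on it with $\ell(X_0)=1$. By Chevalley's theorem, $\prod_{w\in W_L}\ell\circ w$ extends to an element of $R_L$. This element vanishes on all conjugates of $\mathfrak h$ and equals $1$ at $X_0$. By (F1), a finite product $Q$ of such polynomials vanishes on $\mathfrak l_x$ for every $x\notin F$. It is homogeneous, and $Q(X_0)=1$.

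A tube around an orbit $L/H\subset M\setminus F$ has equivariant cohomology $\mathbb C[\mathfrak h]^H$, in which $Q$ is zero. So on the tube $Q=d_Y\gamma$ for a homogeneous equivariant form $\gamma$. The one-form part $\theta$ of $\gamma$ satisfies $\iota_Y\theta(Y)=Q(Y)$.

This last equation is preserved by gluing with an invariant partition of unity. We thus obtain an equivariant one-form $\theta$ on $M\setminus F$ with $d_Y\theta=Q+d\theta$. Hence $[Q]=-[d\theta]$ in $H_L(M\setminus F)$. For $2n>\dim M$ we have $(d\theta)^n=0$, so $P=Q^n$ is zero in $H_L(M\setminus F)$. The exact Gysin sequence
$$H_L(F)\xrightarrow{j_*}H_L(M)\to H_L(M\setminus F)$$
gives $P=j_*\sigma$. ∎

Restricting to $F$ gives $e(N)\sigma=P$. Put $V=\{Y\in\mathfrak l':P(Y)\ne0\}$, an open neighbourhood of $X_0$ in $\mathfrak l$.

**Part 1.** Replacing $\tilde\omega$ by $s\tilde\omega$, we may take $s=1$. By (F2) and Theorem B, $D^F$ of any closed form is tempered. Lemma 5 with $\beta=\mu^*\tau_t\wedge\alpha$ gives
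$$D^L(P\,\mu^*\tau_t\wedge\alpha)=D^F(e_{\mathfrak q}\,\sigma\,\alpha)\qquad\text{for every }t>0 .$$
Here $\sigma$ may be taken of even degree, since $N$ has even rank. Take Fourier transforms and let $t\to0^+$. Proposition 4 yields
$$P\,e_{\mathfrak q}\,I(\alpha)|_{\mathfrak l'}=e_{\mathfrak q}\,I^F(\sigma\alpha)\quad\text{on }\mathfrak l'.$$
Dividing by $Pe_{\mathfrak q}$ gives (3) on $V$. By (R2) this determines $I(\alpha)$ on $G\cdot V$.

**Part 2.** Suppose $X_0\in\mathfrak g_M$, so that $F$ is compact. For $Y\in V$, Lemma 6 gives $M^Y\subset F$. So $G\cdot V\subset\mathfrak g_M$, and $\mathfrak g_M$ is open.

The right side of (3) is now an ordinary integral over a compact manifold, and it is analytic on $V$. By (R2), $I_s(\alpha)$ is analytic near $X_0$. On $F$ we have $d_{X_0}=d$. The closed form $e(N)(X_0)$ is invertible, and its product with $\sigma(X_0)$ is cohomologous to the constant $P(X_0)$. Evaluating (3) at $X_0$ therefore gives (4).

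To prove density, let $X_0\in\mathfrak g_e$ be arbitrary and let $T\subset L$ be a maximal torus. Then $X_0\in\mathfrak t$ and $M^T\subset F$. So $\mu(M^T)\subset(\mathfrak l^*)^T=\mathfrak t^*$, and $\mu$ is locally constant on $M^T$. By (F2) and properness, $M^T$ is compact. By (F1), $M^Y=M^T$ for all $Y\in\mathfrak t$ outside finitely many proper subspaces. Such $Y$ come arbitrarily close to $X_0$, and those in $\mathfrak l'$ belong to $\mathfrak g_M$.

**Part 3.** By Theorem B applied to the components of $F$, the right side of (3) converges on $V$ as $s\to0^+$. By (R2), $I_s(\alpha)$ converges on $G\cdot V$. These open sets cover $\mathfrak g_e$. If $F$ is compact the convergence is locally uniform, and the limit at $X_0$ is (4) with $s=0$. ∎

## 6. Proof of Theorem C

Now $G$ is compact and $\omega$ is symplectic. Identify $\mathfrak g^*$ with $\mathfrak g$.

Let $X_0\in\mathfrak g$ and let $F_0$ be a component of $F=M^{X_0}$. It is symplectic. So $D^{F_0}(1)$ is a nonzero multiple of a positive measure $\rho$ on $\mathfrak l^*$ with support $\mu(F_0)$. This support lies in a level set of the linear function $\zeta\mapsto\zeta(X_0)$. By (F3),
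$$j_*1_{F_0}=\sum_ip_i\,\alpha_i\quad\text{in }H_L(M),\tag{12}$$
where the $\alpha_i$ are homogeneous closed $G$-equivariant forms of degree at most $\dim M$.

### Part 1

One direction is Theorem B. For the other, suppose $\dim H^*(M;\mathbb R)=\infty$. The proper function $|\mu|^2$ then has arbitrarily large critical values, since otherwise $M$ would deformation retract onto a compact manifold with boundary.

Let $x$ be a critical point with $b=\mu(x)$ large. Since $\omega$ is non-degenerate, $x\in M^b$. Take $X_0=b$, and let $F_0$ be the component through $x$. On $F_0$ we have $(\mu,b)=|b|^2$, so $|\mu|\ge|b|$.

It follows that $j_*1_{F_0}$ restricts to zero on $O=\{|\mu|<|b|\}$. By (F3) applied to $O$, each $\alpha_i$ in (12) is exact on $O$. Subtracting the differential of a cut-off primitive, we may assume that $\alpha_i$ vanishes on $\{|\mu|\le|b|-1\}$.

We claim that some $D(\alpha_i)$ is nonzero. Otherwise Proposition 3 gives $D^L(\mu^*\tau_1\wedge\alpha_i)=0$ for all $i$. Then (12) and Lemma 5 give $D^{F_0}(e_{\mathfrak q})=0$.

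Let $k=\deg e_{\mathfrak q}$. Test this identity on $f=((\zeta,b)-|b|^2)^kg(\zeta)$, with $g\in C_c^\infty(\mathfrak l^*)$. On the support of $\rho$,
$$e_{\mathfrak q}(-i\partial)f=(-i)^kk!\,e_{\mathfrak q}(b)\,g .$$
Since $e_{\mathfrak q}(b)\ne0$, we get $\int g\,d\rho=0$ for all $g$. This contradiction proves the claim.

Letting $|b|\to\infty$, we obtain closed forms $\beta_n$ of degree at most $\dim M$ such that $\beta_n$ vanishes on $\{|\mu|\le n\}$ and $D(\beta_n)\neq0$. Choose $f_n\in C_c^\infty(\mathfrak g^*)$ with $\langle D(\beta_n),f_n\rangle\ne0$, scaled so that $f_n\to0$ in the Schwartz topology. After passing to a subsequence, $\langle D(\beta_m),f_n\rangle=0$ whenever $m>n$.

We can therefore choose constants $c_n$ recursively so that the locally finite sum $\alpha=\sum c_n\beta_n$ satisfies $\langle D(\alpha),f_n\rangle=1$ for all $n$. The form $\alpha$ is closed, and it is polynomial in $X$ because the degrees are bounded. Since $f_n\to0$, the distribution $D(\alpha)$ is not tempered.

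### Part 2

The inclusion $\subset$ is part 2 of Theorem A. Conversely, suppose every $I(\alpha)$ is smooth near $X_0$. By (F2) it suffices to show that each component $F_0$ is compact.

By (12), (3) and the identity $j^*j_*1_{F_0}=e(N)1_{F_0}$, we have near $X_0$
$$\sum_ip_i\,I(\alpha_i)|_{\mathfrak l}=P^{-1}I^{F_0}(\sigma\,e(N))=I^{F_0}(1).$$
So $\hat\rho$ is smooth near $X_0$. The function $\zeta(X_0)$ equals a constant $\kappa$ on the support of $\rho$, so $\hat\rho(X_0+Y)=e^{i\kappa}\hat\rho(Y)$. Hence $\hat\rho$ is smooth near $0$.

Take $a\in C_c^\infty(\mathfrak l^*)$ with $a\ge0$ and $a(0)=1$. By (R3), $\int a(t\zeta)|\zeta|^{2n}d\rho$ has a finite limit as $t\to0^+$. By Fatou's lemma, all moments of $\rho$ are finite.

Let $\phi\ge0$ be a compactly supported test density on $\mathfrak l$ that equals Lebesgue measure on the unit ball. The function
$$\Psi(s)=\int\hat\phi(s\zeta)\,d\rho(\zeta)$$
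is smooth on $\mathbb R$. By (2), for $s>0$ the product $s^{\dim F_0/2}\Psi(s)$ is a constant multiple of $\langle I_s^{F_0}(1),\phi\rangle$. By Theorem B this extends to an entire function of exponential type. As $\Psi$ is bounded, $\Psi|_{[0,\infty)}$ itself extends to such a function.

Cauchy's estimates now give $|\Psi^{(2n)}(0)|\le C\Lambda^{2n}$ for some constants $C$ and $\Lambda$. On the other hand,
$$|\Psi^{(2n)}(0)|=\iint\zeta(Y)^{2n}\phi(Y)\,d\rho(\zeta)\ge c\int(|\zeta|/2)^{2n}\,d\rho(\zeta),$$
where $c>0$ is the volume of the cap $\{|Y|\le1,\ Y_1\ge1/2\}$. Letting $n\to\infty$ shows that $\rho$ is supported in $\{|\zeta|\le2\Lambda\}$. Thus $\mu(F_0)$ is bounded, and $F_0$ is compact. ∎
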